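\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\wid}{\mathsf w}
\newcommand{\X}{\mathsf X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GT}{GT}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\med}{med}

\title{An explicit limit for the octahedron recurrence\\
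with GUE boundary data in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minor processes of $d$ independent GUE matrices, evolved by the
tropical octahedron recurrence, give a random field on a
$d$-dimensional lattice simplex of side $n$. For $d=3$, Narayanan
proved that the rescaled field converges in probability, to a limit
described by a surface tension with no known formula. We prove almost
sure uniform convergence for every $d$, at a polynomial rate, and we
identify the limit as the maximum of the explicit functional
\[
 2\iint\sqrt{f_t\,f_x\,(1-f_x)}\;dt\,dx
\]
over monotone functions on a rectangle. The maximizer is unique. The
variance of the field has order exactly $n^2$, where the previous bound
was $o(n^4)$. The proof represents the field by Brownian last passage
percolation and computes the surface tension from an invariant measure
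on the totally positive Grassmannian. The same representation shows
that hives with two arbitrary deterministic boundary spectra are
concentrated.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $d\ge1$. A real function $h$ on the lattice simplex
$\{q\in\Z_{\ge0}^{d+2}:q_0+\dots+q_{d+1}=n\}$ satisfies the
\emph{tropical octahedron recurrence} if
\begin{equation}\label{eq:oct}
 h_{y+e_i+e_k}+h_{y+e_j+e_l}
 =\max\{h_{y+e_i+e_j}+h_{y+e_k+e_l},\;
        h_{y+e_i+e_l}+h_{y+e_j+e_k}\}
\end{equation}
whenever $i<j<k<l$ and the six points lie in the simplex. A solution is
determined by its values on a two-dimensional fan of $d$ triangles. We
put GUE data on this fan and study the solution on the face $q_0=0$.

For $d=2$ this face carries a GUE hive. Narayanan, Sheffield and Tao
\cite{NST} proved that its values have variance $o(n^4)$, and Narayanan
\cite{NarHive} proved that it has a limit. For $d=3$ the face is a
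tetrahedron, and the main theorem of \cite{Nar} gives uniform
convergence in probability, again with variance $o(n^4)$. In both cases
the limit is the value of a variational problem whose surface tension
is itself defined by a thermodynamic limit. No rate of convergence is
given, and the maximizer is not shown to be unique.

\subsection*{The field}

Let $M_1,\dots,M_d$ be independent $n\times n$ GUE matrices, with
density proportional to $\exp(-\frac12\Tr M^2)$. Fix
$\ell_1,\dots,\ell_d>0$ and put
\[
 X_r=\ell_r\sqrt n\,M_r,\qquad t_0=0,\qquad
 t_r=\ell_1^2+\dots+\ell_r^2,\qquad T=t_d.
\]
Write $X^{[j]}$ for the leading $j\times j$ submatrix of $X$, and list
eigenvalues in decreasing order. The fan consists of the points
$[i,j]_r=(n-j)e_0+(j-i)e_r+ie_{r+1}$ with $0\le i\le j\le n$ and
$1\le r\le d$. On it we prescribe
\begin{equation}\label{eq:fan}
 h_n([i,j]_r)=\sum_{s<r}\Tr X_s^{[j]}+\sum_{a\le i}\lambda_a(X_r^{[j]}).
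\end{equation}
Almost surely these data extend uniquely to a solution $h_n$ of
\eqref{eq:oct} (Theorem~\ref{thm:exact}). The large-gap construction of
\cite{Nar} adds a multiple of $q_0(n-q_0)$ to \eqref{eq:fan}. That term
cancels from \eqref{eq:oct} and vanishes when $q_0=0$. For $d=3$ the
restriction of $h_n$ to the face $q_0=0$ is therefore the field
$\widehat O_n$ of \cite{Nar}. We write points of this face as
$q=(q_1,\dots,q_{d+1})$.

\subsection*{The explicit variational limit}

Let $\mu$ be a compactly supported probability measure on $\R$, with
distribution function $P$. Let $\cA(\mu)$ be the set of functions
$f:\R\times[0,1]\to\R$ that are nondecreasing in $t$ and satisfy
\[
 f(t,0)=0,\qquad f(t,1)=P(t),\qquad
 0\le f(t,x')-f(t,x)\le x'-x\quad(x\le x').
\]
The derivatives $f_t$ and $f_x$ exist almost everywhere. The first is
the density of the absolutely continuous part of the measure
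$\partial_tf$. Define
\begin{equation}\label{eq:functional}
 \boxed{\;\sigma(\xi,\rho)=2\sqrt{\xi\rho(1-\rho)},\qquad
 \cS(f)=\iint\sigma(f_t,f_x)\,dt\,dx,\qquad
 \Phi(\mu)=\sup_{f\in\cA(\mu)}\cS(f).\;}
\end{equation}
To a point $p$ of the simplex
$\mathsf T_d=\{p\in\R_{\ge0}^{d+1}:\sum_rp_r=1\}$ we attach the measure
\[
 \mu_p=p_1\delta_{t_0}+p_2\delta_{t_1}+\dots+p_{d+1}\delta_{t_d}.
\]

\begin{theorem}[Explicit uniform limit]\label{thm:main}
There is an absolute constant $C$ such that the following hold for all
$d$, all $n$ and all $\ell_1,\dots,\ell_d>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The supremum defining $\Phi(\mu)$ is attained by a function that
is unique up to null sets. The map $p\mapsto\Phi(\mu_p)$ is concave and
$C\sqrt T$-Lipschitz on $\mathsf T_d$ for the $\ell^1$ norm.
\item At every lattice point $q$ of the face,
\[
 \bigl|\,n^{-2}\,\E h_n(q)-\Phi(\mu_{q/n})\bigr|\le C\sqrt T\,n^{-1/32}.
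\]
\item Put $\bar q_r=q_{r+1}+\dots+q_{d+1}$. Then, for $u>0$,
\[
 \sum_{r=1}^d\ell_r^2\,\bar q_r^{\,2}\le\Var h_n(q)
 \le n\sum_{r=1}^d\ell_r^2\,\bar q_r,
 \qquad
 \Prob\{|h_n(q)-\E h_n(q)|\ge u\}\le2e^{-u^2/(2Tn^2)}.
\]
\end{enumerate}
Consequently, for every $\eps>0$,
\[
 \Prob\Bigl\{\max_q\bigl|n^{-2}h_n(q)-\Phi(\mu_{q/n})\bigr|
   >C\sqrt T\,n^{-1/32}+\eps\Bigr\}
 \le2\binom{n+d}{d}e^{-\eps^2n^2/(2T)}.
\]
For fixed $d$ and $\ell_r$, the rescaled field converges uniformly to
$p\mapsto\Phi(\mu_p)$ almost surely, under any coupling of the sizes
$n$.
\end{theorem}

In particular, the limits in \cite{NarHive,Nar} are given by
\eqref{eq:functional}. Our variational problem is posed on a different
domain from theirs, and only the values are asserted to agree. By
(iii), the variance has order exactly $n^2$ as long as $q/n$ stays away
from the corner $(1,0,\dots,0)$, where the field is zero.

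\subsection*{Other boundary laws}

The fluctuation bounds extend beyond independent GUE inputs. Let
$\phi\in\R^n$ be the list of increments of $h_n$ along the edge from
$ne_1$ to $ne_{d+1}$. For $F>0$, the \emph{penalized field} is obtained
by reweighting the law of $h_n$ by $\exp(-|\phi|^2/2F)$. For $d=3$ it
is the field generated by the Gibbs law $\mathbb Q_{n,13;F}$ of
\cite{Nar}, whose limit theorem concerns $F=\infty$.

\begin{theorem}[Concentration for other boundary laws]\label{thm:other}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $F>0$, the penalized field satisfies the upper variance
bound and the tail bound of Theorem~\ref{thm:main}\textup{(iii)}.
\item Fix two strictly decreasing lists in $[-R,R]^n$. Let $h$ be a
random hive with these increments on two sides, whose density is
proportional to the Vandermonde determinant of the third side. There
are absolute constants $c,C>0$ such that, at every vertex $v$,
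\[
 \Prob\{|h(v)-\E h(v)|\ge u\}\le Ce^{-cu^2/(nR^2)}.
\]
\end{enumerate}
\end{theorem}

The hive in (ii) is the one attached to a sum of two Haar-conjugated
matrices with prescribed spectra. In the usual scaling $R=O(n)$, its
values have variance $O(n^3)$. Concentration of this law is recorded as
open in \cite[\S1.3]{NarHive}.

We do not solve the problem \eqref{eq:functional} in closed form for
$d\ge2$, and we do not expect the exponent $1/32$ to be optimal. For
the laws in Theorem~\ref{thm:other} we prove concentration but not
convergence of the mean.

\subsection*{Dependence on earlier work}

Part~I is assembled from known ideas. Maximal weights of disjoint paths
in planar networks were related to hives by Alekseev, Podkopaeva and
Szenes \cite{APS}, and to the octahedron recurrence by Danilov and
Koshevoy \cite{DK} and by Alekseev, Berenstein, Gurenkova and Li
\cite{ABGL}. We quote the description of GUE minors by Brownian last
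passage values \cite{Bar,OY,BGH}.

The main new ingredient is the computation of $\sigma$. The function
$U$ used there is the superpotential of Marsh and Rietsch \cite{MR},
whose tropicalization is studied in \cite{RW}. Stationary measures for
non-intersecting continuum polymers were found by Barraquand and Le
Doussal \cite{BLD}. Replica computations for many such polymers, and
for two on a cylinder, are in \cite{EK,DLD}. A discrete relative of
Proposition~\ref{prop:cyl} is the computation of energies of random
box-ball systems by Kuniba, Lyu and Okado \cite{KLO}. Johnston and
O'Connell \cite{JO} give a formal variational description for many
log-gamma polymers. Passing from boxes to a global variational
principle follows the general plan of \cite{CKP,NarHive,Nar}. Here
convexity replaces the quantitative differentiation used in the last
two papers, and no fixed-index estimate for GUE gaps is needed.

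\subsection*{Organization}

Part~I gives an exact formula for $h_n$ in every dimension and proves
the fluctuation bounds. Part~II computes the surface tension, proves
the variational principle, and ends with the proof of
Theorem~\ref{thm:other}. The letter $C$ denotes absolute constants
unless a dependence is shown.

\part{The exact pattern formula}

\section{Setup, terminology, and the main theorem}

Let $B_1,\dots,B_n$ be continuous functions on $\R$ that vanish at $0$.
For a finite multiset $s$ of reals, put $B_i[s]=\sum_{y\in s}B_i(y)$.
If $s=(s_1\le\dots\le s_j)$ with $j\le n$, let $\GT(s)$ be the polytope
of arrays $\tau=(\tau^1,\dots,\tau^j)$ with
\[
 \tau^i\in\R^i,\qquad\tau^j=s,\qquad
 \tau^{i+1}_a\le\tau^i_a\le\tau^{i+1}_{a+1}.
\]
With $\tau^0=\varnothing$, define
\begin{equation}\label{eq:L}
 w(\tau)=\sum_{i=1}^j\bigl(B_{j+1-i}[\tau^i]-B_{j+1-i}[\tau^{i-1}]\bigr),
 \qquad L(s)=\max_{\tau\in\GT(s)}w(\tau).
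\end{equation}
We write $x^i$ for $i$ copies of $x$. A symbol $\infty$ among the
arguments of $L$ is to be omitted.

For $s\subset[0,\infty)$, a pattern describes $j$ particles that start
at time $0$ on the lines $1,\dots,j$. At each time in the row $\tau^i$,
a particle steps from line $j+1-i$ to line $j-i$, and a step to line
$0$ is an exit. Interlacing says that no line holds two particles. The
weight $w(\tau)$ is the sum of the increments of the $B_i$ over the
periods when their lines are occupied. Thus $L(s)$ is the last passage
value of $j$ disjoint paths with exit times $s$.

\begin{theorem}[Main theorem of Part I]\label{thm:exact}
Let $s_q$ consist of $q_r$ copies of $nt_{r-1}$ for $1\le r\le d+1$.
For any continuous $B_1,\dots,B_n$, the function $q\mapsto L(s_q)$
solves \eqref{eq:oct}. The data \eqref{eq:fan} almost surely extend to
a unique solution $h_n$. If the $B_i$ are independent standard Brownian
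motions, then
\[
 \boxed{\;(h_n(q))_q\overset{\rm d}{=}(L(s_q))_q.\;}
\]
\end{theorem}

\begin{lemma}[Three-term relation]\label{lem:plucker}
Let $S$ be a multiset of at most $n-2$ reals, and let
$x_1\le x_2\le x_3\le x_4\le\infty$ with $x_3$ finite. With
$L_{ac}=L(S,x_a,x_c)$,
\[
 L_{13}+L_{24}=\max\{L_{12}+L_{34},\;L_{14}+L_{23}\}.
\]
\end{lemma}

\begin{proof}
The function $L$ is continuous. Indeed, replacing $\tau^i_a$ by the
median of $s'_a$, $\tau^i_a$ and $s'_{a+j-i}$ maps $\GT(s)$ into
$\GT(s')$ and moves entries by at most $\|s-s'\|_\infty$. We may
therefore assume that all the points are distinct.

For $b>0$ put $\varphi_1=e^{bB_1}$ and
\[
 \varphi_a(t)=e^{bB_1(t)}\int_0^te^{b(B_2-B_1)(y_1)}\int_0^{y_1}\cdots
 \int_0^{y_{a-2}}e^{b(B_a-B_{a-1})(y_{a-1})}\,dy_{a-1}\cdots dy_1.
\]
For $s_1<\dots<s_j$ we claim that
\begin{equation}\label{eq:det}
 \det[\varphi_a(s_c)]_{a,c\le j}=\int_{\GT(s)}e^{bw(\tau)}\,d\tau.
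\end{equation}
Remove the factor $e^{bB_1(s_c)}$ from each column and subtract
consecutive columns. What remains is the integral, over rows
$\tau^{j-1}$ interlacing $s$, of $e^{-bB_1[\tau^{j-1}]}$ times the same
determinant for $B_2,\dots,B_j$. This proves \eqref{eq:det} by
induction.

Take $j=|S|+2$, and assign to $\infty$ the column
$(0,\dots,0,1)^{\mathsf T}$. A determinant ending in this column equals
\eqref{eq:det} for the remaining $j-1$ points. All determinants with
columns in increasing order are positive, so the Pl\"ucker relation for
the six relevant ones reads
$\Delta_{13}\Delta_{24}=\Delta_{12}\Delta_{34}+\Delta_{14}\Delta_{23}$.
Apply $b^{-1}\log$ and let $b\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Assign the time $nt_{r-1}$ to the index $r\ge1$, and $\infty$ to the
index $0$. The relation \eqref{eq:oct} is invariant under cyclic
rotation of $(i,j,k,l)$, so it follows from Lemma~\ref{lem:plucker}.

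If $q$ is not in the fan, let $r$ and $r'$ be the least and greatest
positive indices in its support. Then $r'\ge r+2$. The relation
\eqref{eq:oct} with indices $0<r<r+1<r'$ expresses $h(q)$ through five
points at which $(n-q_0,\,r'-r,\,q_r+q_{r'})$ is lexicographically
smaller. Hence a solution is a fixed continuous function of its values
on the fan.

It remains to compare the laws on the fan. At $q=[i,j]_r$ no particle
moves before time $nt_{r-1}$. So $L(s_q)$ equals
$\sum_{a\le j}B_a(nt_{r-1})$ plus the last passage value of $i$
disjoint paths through the lines $1,\dots,j$ during
$[nt_{r-1},nt_r]$. For Brownian motions on an interval of length $t$,
these last passage values, jointly in $1\le i\le j\le n$, have the law
of $\sum_{a\le i}\lambda_a(\sqrt t\,M^{[j]})$ for a GUE matrix $M$
\cite{Bar,OY,BGH}. Our paths run from line $j$ to line $1$, which is
the usual convention after time reversal. The case $i=j$ identifies the
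sum of the first $j$ increments with the trace. Different intervals are
independent, and so the fan values have the law of \eqref{eq:fan}.
\end{proof}

\section{Fluctuations and dependence on the target}

From now on the $B_i$ are independent two-sided Brownian motions. We
use Gaussian concentration in the following form \cite{Led}. If $Y$ is
an integrable supremum of centered Gaussian variables with variances at
most $v$, then
\begin{equation}\label{eq:gauss}
 \E e^{\theta(Y-\E Y)}\le e^{\theta^2v/2}\qquad(\theta\in\R).
\end{equation}
In particular $\Var Y\le v$ and
$\Prob\{|Y-\E Y|\ge u\}\le2e^{-u^2/2v}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
The variance of $w(\tau)$ is the total occupation time. This is the sum
of the exit times, $n\sum_r\ell_r^2\bar q_r\le Tn^2$. The upper bounds
follow from \eqref{eq:gauss}.

Let $\bar B=n^{-1}\sum_iB_i$. The contribution of $\bar B$ to
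\eqref{eq:L} telescopes. Hence $L(s_q)$ is $\bar B[s_q]$ plus a
function of the differences $B_i-\bar B$, which are independent of
$\bar B$. Since $\Var\bar B[s_q]=\sum_r\ell_r^2\bar q_r^{\,2}$, the
lower bound follows.
\end{proof}

\begin{lemma}[Moving the exit times]\label{lem:move}
For any two lists $s,s'$ of $n$ reals, in any order,
\[
 |\E L(s)-\E L(s')|\le C\sqrt n\sum_{a=1}^n|s_a-s_a'|^{1/2}.
\]
\end{lemma}

\begin{proof}
It suffices to move one point, from $x$ to $y$. Apply
Lemma~\ref{lem:plucker} to the four points $x,x,y,z$ in increasing
order. The two copies of $x$ are adjacent, so their pairing occurs on
the right side. This gives
\[
 L(S,z,y)-L(S,z,x)\le L(S,x,y)-L(S,x,x).
\]
Replacing the other points by $x$ one at a time, we find that the move
increases $L$ by at most $L(x^{n-1},y)-L(x^n)$. This variable has the
law of $\sqrt{y-x}\,\lambda_1(M)$ if $y>x$, and of
$-\sqrt{x-y}\,\lambda_n(M)$ if $y<x$. Its mean is at most
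$C\sqrt{n|x-y|}$. Now exchange the roles of $x$ and $y$.
\end{proof}

\part{The variational limit}

\section{Terminology and the main theorem}

\begin{theorem}[Main theorem of Part II]\label{thm:mean}
Let $s$ be a multiset of $n$ points in $[0,nT]$, and let
$\mu=n^{-1}\sum_a\delta_{s_a/n}$. Then
\[
 \boxed{\;|\E L(s)-n^2\Phi(\mu)|\le C\sqrt T\,n^{2-1/32}.\;}
\]
\end{theorem}

Both terms scale like $\sqrt T$ under dilation of time, so we may
assume $T=1$.

\paragraph{Heights and widths.}
A \emph{box} is a product $Q=I\times\{i_0,\dots,i_1\}$, where $I$ is a
compact time interval. A \emph{height} on $Q$ is a family of
nondecreasing real functions $H_i:I\to\R$ such that
\[
 \eta_i:=H_i-H_{i-1}\in[0,1].
\]
Convex combinations, maxima and minima of heights are heights. Given
independent Brownian motions $\beta_i$, $i\in\Z$, define the
\emph{energy} of a height and the \emph{width} of a set of heights by
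\[
 W_Q(H)=\sum_{i=i_0+1}^{i_1}\int_I\eta_i\,d\beta_i,\qquad
 \wid(\cK)=\E\sup_{H\in\cK}W_Q(H).
\]
These are Riemann--Stieltjes integrals. They are defined for every
continuous $\beta$, so $H$ may depend on $\beta$ arbitrarily. Each
$W_Q(H)$ is continuous in $\beta$. A supremum over heights can
therefore be restricted to a countable subfamily. It is measurable, and
its mean can be approached by a measurable choice from a finite list.

The energy is linear in $H$, and it has mean zero if $H$ is
deterministic. The width is thus linear under Minkowski combinations
with nonnegative coefficients. For $u\in(0,1)$ the function
$\lfloor H+u\rfloor$ is an integer-valued height, and
\begin{equation}\label{eq:round}
 H=\int_0^1\lfloor H+u\rfloor\,du.
\end{equation}

Let $s$ consist of $n$ points in $[0,b]$, and take
$\beta_i=-B_{n+1-i}$ for $1\le i\le n$. A pattern $\tau\in\GT(s)$
defines the height $H_i(t)=\#\{a:\tau^i_a\le t\}$. Here $\eta_i=1$
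exactly when line $n+1-i$ is empty, so
\begin{equation}\label{eq:wW}
 w(\tau)=\sum_iB_i(b)+W_{[0,b]\times\{0,\dots,n\}}(H).
\end{equation}
Up to values at jump times, this gives every integer-valued height for
which $H_0=0$ and $H_n$ is the counting function of $s$.

\paragraph{Two general estimates.}
Let $R$ be a deterministic union of $r$ non-overlapping time intervals,
each on one level, of total length $|R|$. Write $W_R(H)$ for the part
of the energy on $R$, and $\TV_R(H)$ for the total variation of the
$\eta_i$ on $R$.

\begin{lemma}[Small sets]\label{lem:crude}
For each $\theta>0$ there is a random variable $Y$ with
$\E Y\le|R|/\theta+\theta r$ such that
$|W_R(H)|\le Y+2\theta\TV_R(H)$ for every height $H$.
\end{lemma}

\begin{proof}
Consider one interval $I$ and its Brownian motion $\beta$. Mark the
successive times at which $\beta$ has moved by $\theta$ since the last
mark, and let $\nu$ be their number. Orthogonality of martingale
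increments gives $\theta^2\E\nu\le|I|$. Let $A$ interpolate $\beta$
linearly between the marks and the endpoints of $I$. Then $A$ has total
variation at most $\theta(\nu+1)$. Also $|\beta-A|\le2\theta$, and
$\beta=A$ at the endpoints. Integration by parts gives
\[
 \Bigl|\int_I\eta\,d\beta\Bigr|\le\theta(\nu+1)+2\theta\TV(\eta).
\]
Sum over the intervals.
\end{proof}

The next lemma is a standard entropy bound; compare \cite{RZ}.

\begin{lemma}[Random choice of a class]\label{lem:select}
Let $\cK_c$ be finitely many sets of heights of finite width on a box
of area $v$. Let $\kappa$ be a random index with law $\pi$, and let $H$
be a random height in $\cK_\kappa$. Both may depend on $\beta$. Then
\[
 \E W(H)\le\wid\Bigl(\sum_c\pi_c\cK_c\Bigr)+\sqrt{2v\Ent(\pi)},
\]
where $\Ent$ is Shannon entropy.
\end{lemma}

\begin{proof}
Put $Y_c=\sup_{\cK_c}W-\wid(\cK_c)$. By Jensen's inequality and
\eqref{eq:gauss},
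\[
 \theta\,\E Y_\kappa-\Ent(\pi)=\E\log(\pi_\kappa e^{\theta Y_\kappa})
 \le\log\sum_c\pi_c\,\E e^{\theta Y_c}\le\theta^2v/2.
\]
Optimize over $\theta>0$ and use linearity of the width.
\end{proof}

\section{Step I: The exact growth rate on a cylinder}

\paragraph{Goal of Step I.}
We compute the optimal energy per unit time for periodic heights, with
a linear penalty on their growth. The answer is exact at every
circumference.

Fix $2\le k\le N-2$. A height on $[0,\tau]\times\Z$ is \emph{periodic}
if $H_{i+N}=H_i+k$. Let $W(H)$ be its energy on the levels $1,\dots,N$,
and put
\[
 J(H)=\sum_{i=1}^N\bigl(H_i(\tau)-H_i(0)\bigr),\qquad
 \Lambda_\tau(\theta)=\E\sup_{H\text{ periodic}}\bigl(W(H)-\theta J(H)\bigr).
\]
The total variation of $\eta_1,\dots,\eta_N$ is at most $2J$. By
Lemma~\ref{lem:crude}, the convex function $\Lambda_\tau$ is finite on
$(0,\infty)$, and hence continuous.

\begin{proposition}\label{prop:cyl}
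For all $\tau,\theta>0$,
\[
 \Bigl|\Lambda_\tau(\theta)-\frac{k(N-k)}{N\theta}\,\tau\Bigr|\le C_N\theta.
\]
\end{proposition}

\subsection{A diffusion on the positive Grassmannian}

Let $\mathrm{Gr}_{>0}$ be the set of row spans of real $k\times N$
matrices $A$ whose maximal minors $\Delta_S$ are all positive. Here $S$
ranges over the $k$-subsets of $\Z/N\Z$. If $a,b,c,e\notin S'$ are in
cyclic order and $|S'|=k-2$, then
\begin{equation}\label{eq:pl}
 \Delta_{S'ac}\Delta_{S'be}
 =\Delta_{S'ab}\Delta_{S'ce}+\Delta_{S'ae}\Delta_{S'bc}.
\end{equation}
Write $A_i$ for the columns, and put $A_{N+1}=(-1)^{k-1}A_1$. Let
$\partial_i$ be the vector field that dilates column $i$. Let $\X$ be
the vector field $\dot A_i=A_{i+1}$, $1\le i\le N$. Then
\[
 \partial_i\Delta_S=\mathbf 1_{i\in S}\,\Delta_S,\qquad
 \X\Delta_S=\sum_{i\in S,\ i+1\notin S}\Delta_{S-\{i\}+\{i+1\}}.
\]
For the cyclic interval $I_a=\{a-k+1,\dots,a\}$ the last sum has one
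term, which we call $\Delta_{I_a^+}$. Put
\[
 U_a=\Delta_{I_a^+}/\Delta_{I_a},\qquad U=\sum_{a=1}^NU_a,
 \qquad D=k(N-k).
\]

We use the rectangles chart \cite{Scott,RW}. Normalize $A$ to begin
with an identity block. After reversing the rows of the remaining block
and alternating their signs, the $\Delta_S$ become the minors of a
totally positive $k\times(N-k)$ matrix $Y$. Let $y_{ac}$ be the largest
contiguous minor of $Y$ with lower right corner $(a,c)$. The standard
fact we need is that $u=(\log y_{ac})$ is a diffeomorphism from
$\mathrm{Gr}_{>0}$ onto $\R^D$, and that every $\Delta_S$ is a
subtraction-free rational function of the $y_{ac}$.

The Jacobian matrix of $Y\mapsto(y_{ac})$ is triangular. Its diagonal
entries are $y_{a-1,c-1}$, read as $1$ if $a=1$ or $c=1$. The minors
$y_{ac}$ with $a=k$ or $c=N-k$ are the $\Delta_{I_1},\dots,\Delta_{I_N}$
other than $\Delta_{I_k}=1$. Hence
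\[
 du=\frac{dY}{\prod_a\Delta_{I_a}}.
\]
This is the quotient by $GL_k$ of the invariant measure
$dA/\prod_a\Delta_{I_a}$. A linear vector field $\dot A=AZ$ therefore
has divergence $k\Tr Z-\sum_a\dot\Delta_{I_a}/\Delta_{I_a}$ with
respect to $du$. Each index lies in $k$ of the intervals, so
\begin{equation}\label{eq:div}
 \operatorname{div}\partial_i=0,\qquad\operatorname{div}\X=-U.
\end{equation}

\begin{lemma}\label{lem:proper}
There is $M=M(N)$ such that $\Delta_S/\Delta_{S'}\le U^M$ for all
$S,S'$. Moreover
\[
 Z(b):=\int_{\R^D}\exp(-e^{-b}U)\,du
\]
is finite, and $Z(b)/b^D$ has a positive finite limit as $b\to\infty$.
\end{lemma}

\begin{proof}
Fix $i$, and consider $\Delta_{S+\{i+1\}}/\Delta_{S+\{i\}}$ for a
$(k-1)$-set $S$ avoiding $i$ and $i+1$. By \eqref{eq:pl}, this ratio
increases when an element of $S$ moves forward along the arc from $i+2$
to $i-1$. Its maximum is therefore $U_i$. So moving one element of a
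$k$-set forward by one step multiplies the minor by at most $U$. Any
$k$-set can be reached from any other, or from itself, by a positive
and bounded number of such steps. This gives $U\ge1$ and the first
assertion. In particular $\|u\|_\infty\le M\log U$.

Since $U$ is subtraction-free, $\log U=\omega(u)+O_N(1)$ for a
continuous function $\omega$ that is positively homogeneous of degree
one. It follows that $\omega(u)\ge\|u\|_\infty/M$. Substituting $u=bv$,
dominated convergence gives
$Z(b)/b^D\to\operatorname{vol}\{\omega<1\}$.
\end{proof}

Let $z=e^{-b}$, and consider the linear Stratonovich equation
\[
 dA_i=A_i\circ d\beta_i+zA_{i+1}\,dt.
\]
The minors satisfy
\begin{equation}\label{eq:sde}
 d\Delta_S=\Delta_S\circ\sum_{i\in S}d\beta_i+z\,\X\Delta_S\,dt,
\end{equation}
so they remain positive for all time. We obtain a non-explosive
diffusion on $\mathrm{Gr}_{>0}$ with smooth coefficients and generator
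$\mathcal G=\frac12\sum_i\partial_i^2+z\X$.

\begin{lemma}\label{lem:inv}
The probability measure $\pi_b=Z(b)^{-1}e^{-zU}du$ is invariant for
this diffusion.
\end{lemma}

\begin{proof}
We have $\partial_iU_a=(\mathbf 1_{i=a+1}-\mathbf 1_{i=a})U_a$. Hence
$\partial_iU=U_{i-1}-U_i$ and $\sum_i\partial_i^2U=2U$. Next,
$\X\Delta_{I_a^+}=F_a+G_a$, where
\[
 F_a=\Delta_{\{a-k+1,\dots,a-1\}\cup\{a+2\}},\qquad
 G_a=\Delta_{\{a-k+1,\dots,a-2\}\cup\{a,a+1\}}.
\]
Apply \eqref{eq:pl} with $S'=\{a-k+2,\dots,a-1\}$ and the four indices
$a-k+1$, $a$, $a+1$, $a+2$. After division by
$\Delta_{I_a}\Delta_{I_{a+1}}$ it reads
\[
 U_aU_{a+1}=\frac{G_{a+1}}{\Delta_{I_{a+1}}}+\frac{F_a}{\Delta_{I_a}}.
\]
Since $\X U_a=(F_a+G_a)/\Delta_{I_a}-U_a^2$, summation over $a$ gives
\[
 \X U=\sum_aU_aU_{a+1}-\sum_aU_a^2=-\frac12\sum_i(\partial_iU)^2.
\]
By \eqref{eq:div}, the adjoint of $\mathcal G$ with respect to $du$
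satisfies
\[
 e^{zU}\mathcal G^*e^{-zU}
 =\frac{z^2}2\sum_i(\partial_iU)^2-\frac z2\sum_i\partial_i^2U
  +z^2\X U+zU=0.
\]
Thus $\int\mathcal Gg\,d\pi_b=0$ for every $g\in C_c^\infty$. For a
non-explosive diffusion with smooth coefficients, this identity implies
invariance, by Echeverr\'ia's theorem \cite[Theorem~4.9.17]{EKu}.
\end{proof}

\subsection{The zero-temperature limit}

\begin{proof}[Proof of Proposition~\ref{prop:cyl}]
Brownian scaling gives
$\Lambda_\tau(\theta)=\theta\Lambda_{\tau/\theta^2}(1)$, so we take
$\theta=1$. By \eqref{eq:round} we may restrict to integer-valued
heights. Such a height is described by the set
$S(t)=\{i:\eta_i(t)=1\}$, and a unit jump of $H_i$ moves an element of
$S(t)$ from $i+1$ to $i$.

Simultaneous jumps can be performed one at a time. Indeed, to pass from
a configuration $H$ to $H'\ge H$, one may raise $H_i$ at an index that
minimizes $H_i-ki/N$ subject to $H_i<H'_i$. So the supremum may be
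taken over trajectories $S_0\to\dots\to S_J$ of single moves at
distinct times. Put
\[
 \mathcal Z_\tau=\sum_{J\ge0}z^J\sum_{S_0\to\dots\to S_J}
 \int_{0<y_1<\dots<y_J<\tau}e^{W}\,dy.
\]
Iterating \eqref{eq:sde} shows that $\sum_S\Delta_S(\tau)$ is the same
sum with an extra factor $\Delta_{S_0}(0)$.

Let $\gamma(b)=(\log Z)'(b)=\int zU\,d\pi_b$. By
Lemma~\ref{lem:proper}, $\int_b^{2b}\gamma\to D\log2$. By the mean
value theorem there is a sequence $b\to\infty$ along which
$b\gamma(b)\to D$. We work along this sequence. For large $b$, Jensen's
inequality gives
\[
 \int\log U\,d\pi_b\le b+\log\gamma(b)\le b.
\]

Start the diffusion from $\pi_b$, independently of $\beta$. Put
$\Xi=N^{-1}\sum_a\log\Delta_{I_a}$, and scale the initial matrix so
that $\Xi(0)=0$. By \eqref{eq:sde},
\[
 d\Xi=\frac kN\sum_id\beta_i+\frac{zU}N\,dt.
\]
Lemma~\ref{lem:inv} then gives $\E\Xi(\tau)=\tau\gamma(b)/N$. By
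Lemma~\ref{lem:proper}, $|\log\Delta_S-\Xi|\le M\log U$ at both times
$0$ and $\tau$. Therefore
\[
 |\E\log\mathcal Z_\tau-\tau\gamma(b)/N|\le2Mb+N.
\]
Take $\tau=b^2s$ with $s$ fixed. Then
\begin{equation}\label{eq:postemp}
 \limsup_b\bigl|b^{-1}\E\log\mathcal Z_{b^2s}-sD/N\bigr|\le2M.
\end{equation}

It remains to show that
$b^{-1}\E\log\mathcal Z_{b^2s}\to\Lambda_s(1)$. By scaling,
$\mathcal Z_{b^2s}$ has the law of
\[
 \mathcal Z'=\sum_{J\ge0}b^{2J}\sum_{S_0\to\dots\to S_J}
 \int_{0<y_1<\dots<y_J<s}e^{b(W-J)}\,dy.
\]
Since $W$ is continuous in the jump times,
$\liminf b^{-1}\log\mathcal Z'\ge\sup(W-J)$. A trajectory without jumps
gives an integrable lower bound, so Fatou's lemma applies. In the other
direction, there are at most $2^Nk^J$ sequences of $J$ moves. For
$0<\eps<1$ this yields
\[
 \log\mathcal Z'\le b\sup\bigl(W-(1-\eps)J\bigr)+N+ksb^2e^{-\eps b}.
\]
Hence $\limsup b^{-1}\E\log\mathcal Z'\le\Lambda_s(1-\eps)$. Let
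$\eps\to0$. Now \eqref{eq:postemp} gives $|\Lambda_s(1)-sD/N|\le2M$.
\end{proof}

\section{Step II: The surface tension}

\paragraph{Goal of Step II.}
With $\rho=k/N$, the growth rate per level in
Proposition~\ref{prop:cyl} is $\rho(1-\rho)/\theta$, and
\[
 \inf_{\theta>0}\Bigl\{\frac{\rho(1-\rho)}\theta+\theta\xi\Bigr\}
 =\sigma(\xi,\rho).
\]
We turn this identity into estimates on a finite box.

Let $m$ be a sufficiently large integer, and put
$Q_m=[0,m]\times\{0,\dots,m\}$ and $\eps=m^{-1/8}$. For a slope
$a=(\xi,\rho)$ in $K=[0,\infty)\times[0,1]$, let
$G_a(t,i)=\xi t+\rho i$. Let $\cP_m(a)$ be the set of heights on $Q_m$
that equal $G_a$ on the boundary. Finally put
\[
 K_\eps=[\eps,1/\eps]\times[\eps,1-\eps].
\]

\begin{lemma}[Pinning]\label{lem:pin}
Let $a\in K_\eps$. Let $H$ be a bounded random height on $Q_m$, which
may depend on $\beta$, with $H_0(0)=0$ and $|\E H-G_a|\le\sqrt m$. Then
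\[
 \E W(H)\le\wid(\cP_m(a))+Cm^{31/16}.
\]
\end{lemma}

\begin{proof}
Consider the grid of points whose coordinates are multiples of
$\lfloor\sqrt m\rfloor$ or equal to $m$. It has at most $Cm$ points.
Let $\kappa$ record $\lfloor H\rfloor$ on the grid, and let $\cK_c$ be
the set of all heights with record $c$. These sets have finite width by
Lemma~\ref{lem:crude}.

A nonnegative integer variable with mean $y$ has entropy at most
$1+\log(1+y)$. The law $\pi$ of $\kappa$ therefore has entropy at most
$Cm\log m$. By Lemma~\ref{lem:select},
\[
 \E W(H)\le\wid(\cK)+Cm^{3/2}\sqrt{\log m},\qquad
 \cK=\sum_c\pi_c\cK_c.
\]
Every $H'\in\cK$ is within $1$ of $\E H$ on the grid. Heights are
monotone in both variables, so $|H'-G_a|\le4\sqrt m/\eps$ on all of
$Q_m$.

Put $g(t,i)=\min\{t,m-t,i,m-i\}$. The functions $G_a\pm\eps g$ are
heights. Hence
\[
 H''=\med(G_a-\eps g,\;H',\;G_a+\eps g)
\]
belongs to $\cP_m(a)$. It equals $H'$ wherever
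$g\ge4\sqrt m/\eps^2=4m^{3/4}$. Thus the two energies differ only on a
deterministic collar $R$, which consists of at most $2m$ intervals and
has $|R|\le Cm^{7/4}$. For both heights,
$\TV_R\le Cm^2/\eps=Cm^{17/8}$. Lemma~\ref{lem:crude} with
$\theta=m^{-3/16}$ gives $\wid(\cK)\le\wid(\cP_m(a))+Cm^{31/16}$.
\end{proof}

\begin{proposition}\label{prop:tension}
For $a\in K_\eps$,
\[
 m^2\sigma(a)-Cm^{31/16}\le\wid(\cP_m(a))\le m^2\sigma(a).
\]
\end{proposition}

\begin{proof}
The function $a\mapsto\wid(\cP_m(a))$ is finite and concave on $K$, so
it is continuous in the interior. We may therefore assume that $\rho$
is rational. Choose a multiple $N$ of $m$ such that $k=\rho N$ is an
integer between $2$ and $N-2$. Put $\theta=\sqrt{\rho(1-\rho)/\xi}$.
Below, $\tau\to\infty$ through multiples of $m$, with all other
parameters fixed.

\smallskip\noindent\emph{Upper bound.}
Tile $[0,\tau]\times\{0,\dots,N\}$ by translates of $Q_m$. Choosing a
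pinned height in each tile gives a periodic height with $J=\xi N\tau$.
Hence
\[
 \frac{N\tau}{m^2}\,\wid(\cP_m(a))\le\Lambda_\tau(\theta)+\theta\xi N\tau.
\]
Divide by $N\tau$ and apply Proposition~\ref{prop:cyl}.

\smallskip\noindent\emph{Lower bound.}
Choose a bounded random periodic height $H$ with
$\E(W-\theta J)\ge\Lambda_\tau(\theta)-1$. For every $\theta'>0$ we
also have $\E(W-\theta'J)\le\Lambda_\tau(\theta')$. Apply
Proposition~\ref{prop:cyl} with $\theta'$ close to $\theta$ on either
side. This gives
\[
 \frac{\E J(H)}{N\tau}\to\frac{\rho(1-\rho)}{\theta^2}=\xi,
 \qquad\frac{\E W(H)}{N\tau}\to\sigma(a).
\]

Let $c=\max_i(H_i(\tau)-H_i(0))$, so that $|Nc-J|\le N^2$. Extend $H$
from $[0,\tau)$ to all times by $H(t+\tau)=H(t)+c$. The extension is a
height. Extend the increments of $\beta$ periodically in both
directions. Let $(y,i_0)$ be an independent uniform point of
$[0,\tau)\times\Z/N\Z$, and put
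\[
 H'_i(t)=H_{i_0+i}(y+t)-H_{i_0}(y).
\]
On $Q_m$, the correspondingly shifted increments of $\beta$ are those
of independent standard Brownian motions. Averaging over the shift
gives
\[
 \E H'_i(t)=\frac{\E c}{\tau}\,t+\rho i,\qquad
 \E W_{Q_m}(H')=\frac{m^2}{N\tau}\,\E W(H).
\]
Since $\E c/\tau\to\xi$, Lemma~\ref{lem:pin} applies for large $\tau$
and gives the lower bound.
\end{proof}

\begin{proposition}[Local estimates]\label{prop:local}
Let $a=(\xi,\rho)\in K$ with $\xi\le m^{1/8}$. Let $F$ be a
deterministic height on $Q_m$ such that $F-G_a$ is
$\frac1{2\sqrt m}$-Lipschitz in each variable.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The set of heights equal to $F$ on the boundary has width at
least $m^2\sigma(a)-Cm^{31/16}\sqrt{1+\xi}$.
\item Every bounded random height $H$ with $\E H=F$ satisfies
$\E W(H)\le m^2\sigma(a)+Cm^{31/16}\sqrt{1+\xi}$.
\end{enumerate}
\end{proposition}

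\begin{proof}
(i) If $a\notin K_\eps$, then $\sigma(a)\le2\sqrt{\eps(1+\xi)}$, and it
is enough that widths are nonnegative. If $a\in K_\eps$, then
$F'=G_a+(F-G_a)/\eps$ is a height, because
$1/(2\eps\sqrt m)\le\eps$. Every member of
$(1-\eps)\cP_m(a)+\eps F'$ equals $F$ on the boundary. This set has
width $(1-\eps)\wid(\cP_m(a))$, and Proposition~\ref{prop:tension}
applies.

(ii) Subtracting a random constant, assume $H_0(0)=0$. Then
$|\E H-G_a|\le\sqrt m$. Put
\[
 a_0=(1,\tfrac12),\qquad a'=(1-2\eps)a+2\eps a_0\in K_\eps.
\]
Apply Lemma~\ref{lem:pin} and Proposition~\ref{prop:tension} to
$(1-2\eps)H+2\eps G_{a_0}$. They give
\[
 (1-2\eps)\E W(H)\le m^2\sigma(a')+Cm^{31/16}.
\]
Finally, $\sigma(a')^2\le\sigma(a)^2+C\eps(1+\xi)$ and
$\sigma(a)\le\sqrt\xi$.
\end{proof}

\section{Step III: The continuum problem}

\paragraph{Goal of Step III.}
We show that $\Phi$ is continuous, that admissible functions can be
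smoothed at little cost, and that the maximizer exists and is unique.

The function $\sigma$ is twice the geometric mean of $\xi$ and
$\rho(1-\rho)$. It is concave on $K$ and nondecreasing in $\xi$. Hence
$\cS$ and $\Phi$ are concave. Every admissible $f$ satisfies
$\iint f_t\le\int_0^1x\,dx=\frac12$.

\begin{lemma}\label{lem:holder}
If $\mu,\mu'$ have distribution functions $P,P'$, then
\[
 |\Phi(\mu)-\Phi(\mu')|\le2\|P-P'\|_{L^1}^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $f\in\cA(\mu')$. Put $f_-=(P(t)-1+x)_+$ and $f_+=\min\{P(t),x\}$.
Then $g=\med(f_-,f,f_+)$ lies in $\cA(\mu)$. It has the same
derivatives as $f$ almost everywhere outside the set
\[
 E=\{f>P(t)\}\cup\{x-f>1-P(t)\}.
\]
For fixed $t$, the integral of $f_x$ over the first set is at most
$(P'-P)_+$. The integral of $1-f_x$ over the second is at most
$(P-P')_+$. By Cauchy--Schwarz,
\[
 \cS(f)-\cS(g)\le2\Bigl(\iint f_t\Bigr)^{1/2}
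 \Bigl(\iint_Ef_x(1-f_x)\Bigr)^{1/2}\le2\|P-P'\|_{L^1}^{1/2}.\qedhere
\]
\end{proof}

Now suppose that $\mu$ is supported in $[0,1]$, as we may after an
affine change of time. Fix a smooth probability density $\psi$
supported in $[0,1]^2$. For $0<\delta\le\frac12$ let
$\psi_\delta=\delta^{-2}\psi(\cdot/\delta)$. Extend $f\in\cA(\mu)$ by
$0$ for $x<0$ and by $P(t)$ for $x>1$. For $x\in[0,1]$, define
\[
 \hat f(t,x)=(f*\psi_\delta)(t,x)\quad(t<2),\qquad
 \hat f(t,x)=x\quad(t\ge2).
\]

\begin{lemma}[Smoothing]\label{lem:smooth}
We have $\hat f\in\cA(\hat\mu)$ for a probability measure $\hat\mu$ on
$[0,2]$ whose distribution function $\hat P$ satisfies
$\|P-\hat P\|_{L^1}\le3\delta$. For $t<2$, the first and second
derivatives of $\hat f$ are bounded by $C_0/\delta$ and $C_0/\delta^2$,
where $C_0$ is absolute. Moreover $\cS(\hat f)\ge\cS(f)-\delta$.
\end{lemma}

\begin{proof}
The constraints survive convolution, and $\hat f(t,0)=0$ because
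$\psi_\delta$ is one-sided. The function $\hat P=\hat f(\cdot,1)$ lies
between $P(t-\delta)-\delta$ and $P(t)$, and agrees with $P$ outside
$[0,2]$. This gives the $L^1$ bound. The derivative bounds follow from
$|f|\le1$.

For $t<2$ we have $\hat f_t\ge f_t*\psi_\delta$ and
$\hat f_x=f_x*\psi_\delta$. Jensen's inequality gives
$\sigma(\nabla\hat f)\ge\sigma(\nabla f)*\psi_\delta$. On integrating,
we lose at most the contribution of the strip $x>1-\delta$ to $\cS(f)$.
Each horizontal line contributes at most $\int_0^1\sqrt{f_t}\,dt\le1$.
\end{proof}

\begin{proposition}\label{prop:unique}
The functional $\cS$ has a maximizer in $\cA(\mu)$, unique up to null
sets.
\end{proposition}

\begin{proof}
\emph{Existence.}
By Helly's theorem and equicontinuity in $x$, a maximizing sequence
$f^{(j)}$ has a subsequence converging pointwise to some
$f\in\cA(\mu)$. For fixed $\delta$, the gradients of the smoothed
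functions converge boundedly. Lemma~\ref{lem:smooth} then gives
$\Phi(\mu)\le\cS(\hat f)+\delta$. As $\delta\to0$, differentiation of
measures gives $\nabla\hat f\to(f_t,f_x)$ almost everywhere. Since
$\sigma(\nabla\hat f)^2\le\hat f_t$, the integrands are bounded in
$L^2$. Hence $\cS(\hat f)\to\cS(f)$, and $f$ is a maximizer.

\smallskip\noindent\emph{Uniqueness.}
Put
\[
 f^0(t,x)=xP(t)+x(1-x)\,t\,P(t)(1-P(t)).
\]
Then $0\le f^0_x\le1$, and $\partial_tf^0\ge x(1-x)P(1-P)\,dt$ as
measures. So $f^0\in\cA(\mu)$, and $f^0_t>0$ almost everywhere on
$\{0<P<1\}$.

Let $f$ be a maximizer, and let $E=\{f_t=0,\ 0<f_x<1\}$. This set lies
in $\{0<P<1\}$. For $0<y<1$, concavity gives
\[
 \cS((1-y)f+yf^0)\ge(1-y)\cS(f)
 +2\sqrt{y(1-y)}\iint_E\sqrt{f^0_tf_x(1-f_x)}.
\]
Taking $y$ small shows that $E$ is null.

Now let $f'$ and $f''$ be maximizers. Their average $f$ is also a
maximizer, and equality holds almost everywhere in the concavity
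inequality for $\sigma$. Where $f_t>0$ and $0<f_x<1$, strict concavity
of $\rho(1-\rho)$ forces $f'_x=f''_x$. At almost every other point
$f_x\in\{0,1\}$, which again forces $f'_x=f''_x$. Both functions vanish
at $x=0$, so they agree almost everywhere.
\end{proof}

\section{Step IV: The global limit}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Recall that $T=1$. Since $\Phi(\mu)\le1$ and $|\E L(s)|\le Cn^2$ by
Lemma~\ref{lem:move}, we may assume that $n$ is large. Put
\[
 m=\lfloor\sqrt n\rfloor,\qquad\delta=C_0m^{-1/8}.
\]
Given $f\in\cA(\mu)$, let $F_i(t)=n\hat f(t/n,i/n)$. Let $\mathcal Q$
be the family of translates of $Q_m$ by $m\Z^2$ that lie in
$[0,2n)\times[0,n]$. For $Q\in\mathcal Q$, let $a_Q=(\xi_Q,\rho_Q)$ be
the gradient of $\hat f$ at the lower left corner of $Q/n$.

By Lemma~\ref{lem:smooth}, $\xi_Q\le m^{1/8}$. The gradient of $\hat f$
varies on $Q/n$ by at most $C\delta^{-2}m/n\le Cm^{-3/4}$. So
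Proposition~\ref{prop:local} applies to $F$ on every $Q\in\mathcal Q$.
On $Q/n$ the function $\sigma(\nabla\hat f)$ varies by at most
$Cm^{-5/16}$, and the boxes leave uncovered an area $O(nm)$. Together
with $\iint\hat f_t\le\frac12$, this gives
\begin{equation}\label{eq:riemann}
 \Bigl|\sum_Qm^2\sigma(a_Q)-n^2\cS(\hat f)\Bigr|\le Cn^2m^{-1/4},
 \qquad\sum_Qm^2\sqrt{1+\xi_Q}\le Cn^2.
\end{equation}

\smallskip\noindent\emph{Lower bound.}
Let $f$ be the maximizer. Let $\cK$ be the set of heights on
$[0,2n]\times\{0,\dots,n\}$ that equal $F$ outside the interiors of the
boxes. The choices in different boxes do not constrain each other, and
the remaining energy has mean zero. Proposition~\ref{prop:local}(i),
\eqref{eq:riemann} and Lemma~\ref{lem:smooth} give
\[
 \wid(\cK)\ge n^2\Phi(\mu)-Cn^2m^{-1/16}.
\]
Each $H\in\cK$ has $H_0=0$ and $H_n(t)=n\hat P(t/n)$. Let $P^{-1}$ and
$\hat P^{-1}$ be the quantile functions. The height
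$\lfloor H+u\rfloor$ corresponds to a pattern with top row
$s_a(u)=n\hat P^{-1}((a-u)/n)$, whereas $s_a=nP^{-1}((a-u)/n)$ for all
$u\in(0,1)$. By \eqref{eq:round}, \eqref{eq:wW} and
Lemma~\ref{lem:move},
\[
 \wid(\cK)\le\int_0^1\E L(s(u))\,du
 \le\E L(s)+Cn^2\int_0^1|\hat P^{-1}-P^{-1}|^{1/2}.
\]
The last integral is at most
$\|P-\hat P\|_{L^1}^{1/2}\le\sqrt{3\delta}\le Cm^{-1/16}$.

\smallskip\noindent\emph{Upper bound.}
Let $H$ be the height of a measurably chosen maximizing pattern for
$L(s)$. It is defined at all times, and we put $H_i=0$ for $i<0$. This
time define $f$ by $f(t,i/n)=\E H_i(nt)/n$ and linear interpolation in
$x$. Then $f\in\cA(\mu)$.

Let $(Y_1,Y_2)$ have density $\psi_\delta$, and let $u$ be uniform on
$(0,1)$. Take these independent of each other and of $\beta$. Put
\[
 y_1=nY_1,\qquad y_2=\lfloor nY_2+u\rfloor,\qquad
 H'_i(t)=H_{i-y_2}(t-y_1).
\]
Shift the Brownian motions in the same way; their increments keep their
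law. Averaging over $u$ reproduces the linear interpolation, so
$\E H'=F$ for $t<2n$. Proposition~\ref{prop:local}(ii) and
\eqref{eq:riemann} yield
\[
 \sum_Q\E W_Q(H')\le n^2\cS(\hat f)+Cn^2m^{-1/16}.
\]
The left side is the mean energy of $H$ on a shifted rectangle. Outside
$[0,n]\times\{1,\dots,n\}$ the $\eta_i$ are deterministic and
contribute zero to this mean. The rectangle contains all of
$[0,n]\times\{1,\dots,n\}$ except for some of the top $\delta n+m+2$
levels. By Lemma~\ref{lem:crude} with $\theta=1$, each of these levels
carries an energy of mean absolute value at most $Cn$. With
\eqref{eq:wW} and Lemma~\ref{lem:holder}, we obtain
\[
 \E L(s)\le n^2\Phi(\hat\mu)+Cn^2m^{-1/16}
 \le n^2\Phi(\mu)+Cn^2m^{-1/16}.
\]
Since $m^{-1/16}\le Cn^{-1/32}$, the proof is complete.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Part (iii) was proved in Part~I. Part (ii) follows from
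Theorems~\ref{thm:exact} and~\ref{thm:mean}. Existence, uniqueness and
concavity were proved in Step~III.

The lists $s_q$ and $s_{q'}$ can be ordered so that they differ in
$\frac12\|q-q'\|_1$ entries, each by at most $nT$. By
Lemma~\ref{lem:move},
\[
 |\E h_n(q)-\E h_n(q')|\le Cn\sqrt T\,\|q-q'\|_1.
\]
Part (ii) and Lemma~\ref{lem:holder} pass this bound to the limit,
which proves (i). The last assertions follow from a union bound over
the $\binom{n+d}d$ lattice points and the Borel--Cantelli lemma.
\end{proof}

\begin{remark}
Take $d=1$ and $\mu=(1-\kappa)\delta_0+\kappa\delta_1$. By
Theorem~\ref{thm:main} and Wigner's law, $\Phi(\mu)$ is the integral of
the decreasing semicircle quantile over $[0,\kappa]$. For small
$\kappa$ this is
\[
 2\kappa-\tfrac35(3\pi/2)^{2/3}\kappa^{5/3}+o(\kappa^{5/3}).
\]
Here is a formal check of the constants, which is not used in any
proof. Let $1-f_x$ be a parabolic bump of mass $\kappa$ and half-width
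$b(t)$ centered at $x=t$. To leading order,
$\cS(f)=2\kappa-\int_0^1(\kappa\dot b^2/20+3\kappa^2/(5b))\,dt$. The
optimal $b$ with $b(0)=b(1)=0$ is a radial Kepler orbit, and it gives
the same coefficient of $\kappa^{5/3}$.
\end{remark}

\section{Extension to other boundary laws}

We use the stability of Gaussian concentration under log-concave
reweighting \cite{FU,Led}. Take finitely many independent Brownian
motions or bridges. Reweight their law by $e^{-\Psi}$, where $\Psi$ is
convex and may take the value $+\infty$, and normalize. Suppose that
$|Y(B+g)-Y(B)|\le\sqrt v\,\|g'\|_{L^2}$ for all Cameron--Martin paths
$g$. Then $Y$ satisfies \eqref{eq:gauss} under the new law.

\begin{proof}[Proof of Theorem~\ref{thm:other}]
(i) In the Brownian representation,
$\phi_1+\dots+\phi_i=L(0^{n-i},(nT)^i)$. This is convex in $B$, and it
is linear when $i=n$. By Lemma~\ref{lem:plucker}, the list $\phi$ is
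nonincreasing. For every nonincreasing $y\in\R^n$, summation by parts
shows that $\langle y,\phi\rangle$ is convex in $B$. Hence
\[
 |\phi|^2=\sup_{y\text{ nonincreasing}}
 \bigl(2\langle y,\phi\rangle-|y|^2\bigr)
\]
is convex in $B$. By Cauchy--Schwarz, $L(s_q)$ satisfies the Lipschitz
condition with $v=n\sum_r\ell_r^2\bar q_r$. This proves (i).

\smallskip
(ii) Write $V$ for the Vandermonde determinant. Rotate the triangle and
add a deterministic affine function. We may then assume that $h$ is a
hive for the relation $\alpha\boxplus\gamma\to\nu$, where
$\alpha,\nu\in[-R,R]^n$ are fixed and the density is proportional to
$V(\gamma)$. Call this law $\Prob_\infty$. Let $\Prob_t$ be its
reweighting by $\exp(-|\gamma|^2/2t)$.

\smallskip\noindent\emph{Concentration under $\Prob_t$.}
Take $d=2$, with $n\ell_1^2=1$ and $n\ell_2^2=t$. By
\cite[Sections~1 and~3]{NST}, the restriction of $h_n$ to $q_0=0$ is a
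hive with density proportional to
\[
 V(\alpha)V(\gamma)V(\nu)\exp(-|\alpha|^2/2-|\gamma|^2/2t).
\]
Thus $\Prob_t$ is its conditional law given $\alpha$ and $\nu$.

For $y\ge0$, define $\Gamma_1(y)\ge\dots\ge\Gamma_n(y)$ by
$\sum_{a\le i}\Gamma_a(y)=L(0^{n-i},y^i)$. We quote two facts. First,
$\Gamma$ is a system of $n$ nonintersecting Brownian motions started at
$0$ \cite{OY}. Second, last passage values of disjoint paths from line
$n$ to line $1$ are unchanged when $B$ is replaced by $\Gamma$
\cite[Proposition~4.1]{DOV}. Hence, for $q_0=0$,
\[
 L(s_q)=\Gamma_1[s_q]-\min_{\tau\in\GT(s_q)}
 \sum_{i=1}^{n-1}(\Gamma_{n-i}-\Gamma_{n+1-i})[\tau^i].
\]
The gaps in this sum are nonnegative and vanish at time $0$. Moving all
entries of $\tau$ in $(0,1)$ to $0$ preserves interlacing and does not
increase the sum. So $L(s_q)$ is a function of $\Gamma$ on $[1,1+t]$.
With $\Gamma(1)$ fixed, it satisfies the Lipschitz condition with
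$v=nt$.

Given $\Gamma(1)=\alpha$ and $\Gamma(1+t)=\nu$, the paths on $[1,1+t]$
are independent Brownian bridges conditioned on the convex event that
they do not meet. Therefore
\begin{equation}\label{eq:tilted}
 \Prob_t\{|h(v)-\E_th(v)|\ge u\}\le2e^{-u^2/(2nt)}.
\end{equation}
This holds for almost every $(\alpha,\nu)$. It extends to all strictly
decreasing pairs because $\Prob_t$ depends weakly continuously on them.

\smallskip\noindent\emph{Removing the weight.}
Take $t=R^2$ and put $Y=|\gamma|^2/2t$. Under $\Prob_\infty$, the list
$\gamma$ has the law of the spectrum of
$\operatorname{diag}(\nu)-O\operatorname{diag}(\alpha)O^*$ for a Haar
unitary $O$; see \cite{KT} and \cite[\S1.2]{NarHive}. Thus $Y$ is a
constant minus
$R^{-2}\Tr(\operatorname{diag}(\nu)O\operatorname{diag}(\alpha)O^*)$.
This function of $O$ is $2\sqrt n$-Lipschitz in the Hilbert--Schmidt
norm. An $A$-Lipschitz function on the unitary group is subgaussian
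with variance proxy $CA^2/n$ \cite[Theorem~5.17]{Mec}. Hence
$\E_\infty e^Y\,\E_\infty e^{-Y}\le C$.

This product equals $\E_t[(d\Prob_\infty/d\Prob_t)^2]$. By
Cauchy--Schwarz, $\Prob_\infty(E)\le C\,\Prob_t(E)^{1/2}$ for every
event $E$. Now \eqref{eq:tilted} gives the asserted tail bound around
$\E_th(v)$. Integrating it shows that
$|\E_\infty h(v)-\E_th(v)|\le CR\sqrt n$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABGL} A.~Alekseev, A.~Berenstein, A.~Gurenkova and Y.~Li,
\emph{Multiple Horn problems for planar networks and invertible
matrices}, arXiv:2503.05277.

\bibitem{APS} A.~Alekseev, M.~Podkopaeva and A.~Szenes,
\emph{The Horn problem and planar networks}, arXiv:1207.0640.

\bibitem{BLD} G.~Barraquand and P.~Le Doussal,
\emph{A stationary model of non-intersecting directed polymers},
arXiv:2205.08023.

\bibitem{Bar} Yu.~Baryshnikov, \emph{GUEs and queues},
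Probab. Theory Related Fields 119 (2001).

\bibitem{BGH} F.~Benaych-Georges and C.~Houdr\'e,
\emph{GUE minors, maximal Brownian functionals and longest increasing
subsequences in random words}, Markov Process. Related Fields 21 (2015).

\bibitem{CKP} H.~Cohn, R.~Kenyon and J.~Propp,
\emph{A variational principle for domino tilings},
J. Amer. Math. Soc. 14 (2001).

\bibitem{DK} V.~Danilov and G.~Koshevoy,
\emph{The octahedron recurrence and RSK-correspondence},
S\'em. Lothar. Combin. 54A (2007).

\bibitem{DOV} D.~Dauvergne, J.~Ortmann and B.~Vir\'ag,
\emph{The directed landscape}, Acta Math. 229 (2022).

\bibitem{DLD} A.~De Luca and P.~Le Doussal,
\emph{Free energy distribution for two non-crossing directed polymers
on the cylinder}, arXiv:2611.23981.

\bibitem{EK} T.~Emig and M.~Kardar,
\emph{Probability distributions of line lattices in random media from
the 1D Bose gas}, Nuclear Phys. B 604 (2001).

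\bibitem{EKu} S.~Ethier and T.~Kurtz,
\emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{FU} D.~Feyel and A.~S.~\"Ust\"unel,
\emph{The notion of convexity and concavity on Wiener space},
J. Funct. Anal. 176 (2000).

\bibitem{JO} S.~Johnston and N.~O'Connell,
\emph{Scaling limits for non-intersecting polymers and Whittaker
measures}, arXiv:1909.03219.

\bibitem{KT} A.~Knutson and T.~Tao,
\emph{Honeycombs and sums of Hermitian matrices},
Notices Amer. Math. Soc. 48 (2001).

\bibitem{KLO} A.~Kuniba, H.~Lyu and M.~Okado,
\emph{Randomized box-ball systems, limit shape of rigged configurations
and thermodynamic Bethe ansatz}, Nuclear Phys. B 937 (2018).

\bibitem{Led} M.~Ledoux,
\emph{The Concentration of Measure Phenomenon}, Amer. Math. Soc., 2001.

\bibitem{MR} B.~Marsh and K.~Rietsch,
\emph{The $B$-model connection and mirror symmetry for Grassmannians},
Adv. Math. 366 (2020).

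\bibitem{Mec} E.~Meckes,
\emph{The Random Matrix Theory of the Classical Compact Groups},
Cambridge University Press, 2019.

\bibitem{NarHive} H.~Narayanan,
\emph{On the limit of random hives with GUE boundary conditions},
arXiv:2502.06414.

\bibitem{Nar} H.~Narayanan,
\emph{Limit of the octahedron recurrence with GUE boundary data},
arXiv:2610.09121.

\bibitem{NST} H.~Narayanan, S.~Sheffield and T.~Tao,
\emph{Sums of GUE matrices and concentration of hives from correlation
decay of eigengaps}, arXiv:2306.11514.

\bibitem{OY} N.~O'Connell and M.~Yor,
\emph{A representation for non-colliding random walks},
Electron. Commun. Probab. 7 (2002).

\bibitem{RW} K.~Rietsch and L.~Williams,
\emph{Newton--Okounkov bodies, cluster duality, and mirror symmetry for
Grassmannians}, arXiv:1712.00447.

\bibitem{RZ} D.~Russo and J.~Zou,
\emph{Controlling bias in adaptive data analysis using information
theory}, AISTATS, 2016.

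\bibitem{Scott} J.~Scott, \emph{Grassmannians and cluster algebras},
Proc. London Math. Soc. 92 (2006).

\end{thebibliography}

\end{document}
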